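\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\pL}{\mathcal L}
\newcommand{\pA}{\mathcal A}
\newcommand{\pR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\SB}{(\mathbf B)}
\newcommand{\SBs}{(\mathbf B^\ast)}
\newcommand{\pw}[1]{^{\langle #1\rangle}}

\title[L\'evy-type operators with anisotropic jump measures]{Non-symmetric L\'evy-type operators with anisotropic and singular jump measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

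\begin{document}

\begin{abstract}
We study the equation $\partial_tu=\pL u$ for
$$
\pL f(x)=b(x)\cdot\nabla f(x)+\int_{\Rd}\big(f(x+z)-f(x)-\ind_{|z|<1}\,z\cdot\nabla f(x)\big)\kappa(x,z)\,\mu(dz),
$$
where $\mu$ is any L\'evy measure with weak lower scaling of order $\alpha$. We assume that $b$ and $\kappa$ are $\beta$-H\"older with $\alpha+\beta>1$, or that they are H\"older of any order and the effective drift satisfies a balance condition. We prove that the weak fundamental solution is unique, has a continuous density with the natural on-diagonal bound, and defines a differentiable Feller semigroup. Two counterexamples show that weak scaling cannot be replaced by a growth condition, and that the H\"older exponent of the drift alone does not decide uniqueness.
\end{abstract}

\maketitle

\noindent{\bf Mathematics Subject Classification}: 60J35, 47G20, 47D06.

\noindent{\bf Keywords and phrases}: L\'evy-type operator, singular L\'evy measure, supercritical drift, Feller semigroup, heat kernel.

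\section{Introduction}

Let $\mu$ be a L\'evy measure on $\Rd$. The operator
\begin{equation}\label{eq:L}
\pL f(x):=b(x)\cdot\nabla f(x)+\int_{\Rd}\Big(f(x+z)-f(x)-\ind_{|z|<1}\,z\cdot\nabla f(x)\Big)\kappa(x,z)\,\mu(dz)
\end{equation}
describes a particle with drift $b(x)$ and jump intensity $\kappa(x,z)\mu(dz)$. The basic question is whether $\pL$ determines a Markov semigroup when $b$ and $\kappa$ are only H\"older continuous. The difficulty is that the drift, including the part produced by non-symmetric jumps, may be of higher order than the noise.

Minecki and Szczypkowski \cite{MS} gave a positive answer for $\mu(dz)=J(z)dz$, where $J$ is comparable to a radial non-increasing function with weak scaling, under conditions on the size and the increments of the effective drift. We extend their uniqueness, existence and semigroup theorems to \emph{every} L\'evy measure with weak lower scaling. The measure may be singular or one-sided, and its order may depend on the direction and on the scale, with no bound on the ratio of the orders. We work under either of two assumptions. The first is a balance condition on the effective drift, which is implied by the assumptions of \cite{MS}. The second is just
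$$\alpha+\beta>1,$$
where $\alpha$ is the scaling index and $\beta$ is the H\"older exponent of $b$ and $\kappa$. This range is optimal up to the endpoint, because Tanaka, Tsuchiya and Watanabe \cite{TTW} disproved uniqueness for $\alpha+\beta<1$, already for stable noise on the line. Under both assumptions we also obtain a bounded continuous heat kernel.

Two stronger statements suggest themselves. One could hope to replace weak scaling by a lower bound $c|\xi|^\alpha$ for the symbol. One could also hope that, for symmetric jumps, only the drift needs an exponent above $1-\alpha$, as is the case for stable noise \cite{SX}. Theorem~\ref{thm:counter} disproves both.

We now discuss earlier work. For isotropic $\mu$, heat kernels were constructed by the parametrix method in \cite{CZ,GS,Sz,MS}, and for stable noise with supercritical drift in \cite{Ku,MZ}. Singular measures with supercritical H\"older drift were treated by Chen, Zhang and Zhao \cite{CZZ}, Song and Xie \cite{SX}, Knopova, Kulik and Schilling \cite{KKS}, and recently Li and Zhao \cite{LZ}. Their main results concern stable-type noise with the same order in all directions. If the jump part does not depend on $x$, the a priori estimate of \cite{CZZ} needs only a lower bound for the symbol. Kulczycki, Kulyk and Ryznar \cite{KKR} allow independent symmetric components of different orders, provided that the orders are close to each other and the drift is differentiable. The papers \cite{CZZ,KKS,KKR} also cover jump kernels without a common dominating measure, which we do not consider. Examples of non-uniqueness for degenerate jump kernels are given in \cite{KK}.

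Freezing coefficients is not suited to our setting, see Example~\ref{ex:axes}. We use Littlewood--Paley blocks and $L^q$ energy estimates, as in \cite{CZZ,SX}. For rough $\kappa$ such estimates need a weight $m$ with $\pL^*m\le\lambda m$. Adjoint solutions play a similar role for second order operators in non-divergence form \cite{Ba,Es}. The two main new steps are a commutator estimate based on decomposing a function along each jump direction (Lemma~\ref{lem:key}), and a construction of a weight bounded from above and below, by descending induction on $\lambda$ (Proposition~\ref{prop:weight}).

Section~\ref{sec:main} contains the assumptions, results and examples. The a priori estimates are developed in Section~\ref{sec:gen} and applied in Section~\ref{sec:proofs}. The counterexamples are in Appendix~\ref{sec:counter}.

\subsection*{General notation}
The letter $c$ denotes positive constants that may change from line to line, and $\asymp$ means comparability. We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\Rd,dx)$, $\|\cdot\|_{q\to r}$ for operator norms, and $|K|$ for the volume of a set. We put $W^{\infty,q}:=\bigcap_nW^{n,q}$, $a\pw{r}:=|a|^r\operatorname{sgn}a$, $[S,\pL]:=S\pL-\pL S$ and
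$$\tau_zg:=g(\cdot+z),\qquad \pR_zg:=\tau_zg-g-z\cdot\nabla g.$$
The spectrum of a function is the support of its Fourier transform. The space $C_0^2$ consists of the functions that belong to $C_0=C_0(\Rd)$ together with their derivatives up to order two.

\section{Assumptions and results}\label{sec:main}

\subsection{Setting and assumptions}
Let
$$H(\xi):=\int_\Rd\big(1\wedge|\xi\cdot z|^2\big)\,\mu(dz).$$
Our only condition on $\mu$ is \emph{weak scaling}: for some $\alpha\in(0,2]$ and $C_H\ge1$,
\begin{equation}\label{eq:WS}
0<H(\xi)\le C_H\,a^{-\alpha}H(a\xi),\qquad a\ge1,\ |\xi|\ge1.
\end{equation}
The coefficients are Borel functions such that, for some $c_\kappa\ge1$, $\beta\in(0,1]$ and all $x,y,z\in\Rd$,
\begin{gather}
|b(x)|\le c_\kappa,\qquad c_\kappa^{-1}\ind_{|z|<1}\le\kappa(x,z)\le c_\kappa,\label{eq:bdd}\\
|b(x)-b(y)|+|\kappa(x,z)-\kappa(y,z)|\le c_\kappa|x-y|^\beta.\label{eq:hol}
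\end{gather}
Put $t_0:=1/\max_{|\xi|\le1}H(\xi)$. For $t\in(0,t_0]$ let
$$K_t:=\{\xi\colon H(\xi)\le1/t\},\qquad \rho_t(z):=\max_{\xi\in K_t}|\xi\cdot z|.$$
The set $K_t$ is compact and contains the unit ball, so $\rho_t$ is a norm and $\rho_t(z)\ge|z|$. The unit ball of $\rho_t$ is the natural range of the noise at time $t$. In analogy with \cite{KKS,MS} we define the effective drift
\begin{equation}\label{eq:eff}
b_t^x:=b(x)+\int_\Rd z\big(\ind_{\rho_t(z)<1}-\ind_{|z|<1}\big)\kappa(x,z)\,\mu(dz),
\end{equation}
and we consider the balance condition
\begin{equation}\label{eq:bal}
t\,\rho_t(b_t^x-b_t^y)\le c_\kappa|x-y|^\beta\qquad\text{whenever } t\in(0,t_0],\ \rho_t(x-y)\le1.
\end{equation}
The two alternative sets of assumptions are:
\begin{itemize}
\item[$\SB$:] \eqref{eq:WS}--\eqref{eq:hol} and \eqref{eq:bal} hold;
\item[$\SBs$:] \eqref{eq:WS}--\eqref{eq:hol} hold and $\alpha+\beta>1$.
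\end{itemize}

\begin{remark}\label{rem:MS}
Each of the assumptions $(\mathbf A)$ and $(\mathbf A^\ast)$ of \cite{MS} implies $\SB$. There $\mu$ is comparable to a rotation invariant measure, so $H(\xi)\asymp h(1/|\xi|)$ with $h(r):=\int(1\wedge|z|^2/r^2)\mu(dz)$, and \eqref{eq:WS} is the scaling condition of \cite{MS}. Let $\tilde b^x_r$ be given by \eqref{eq:eff} with $\ind_{|z|<r}$ in place of $\ind_{\rho_t(z)<1}$. In \cite{MS} the function $\kappa$ is bounded from above and below and $\epsilon_\kappa$-H\"older, and for $r\le1$, $|x-y|\le1$,
$$|\tilde b_r^x|\le cr^\sigma h(r),\qquad|\tilde b_r^x-\tilde b_r^y|\le c\sum_j|x-y|^{\epsilon_j}r^{s_j}h(r),$$
where $\sigma,\epsilon_j,s_j\in(0,1]$ and $\alpha\wedge(\sigma\epsilon_j)+s_j>1$. Put $\beta:=\epsilon_\kappa\wedge\min_j(\epsilon_j+s_j-1)>0$. The case $r=1$ gives \eqref{eq:bdd} and \eqref{eq:hol} for $b$. Moreover, $|\tilde b_r^x-\tilde b_r^y|\le c|x-y|^\beta rh(r)$ for $|x-y|\le r$. Given $t$, let $1/r:=\max_{K_t}|\xi|$. Then $h(r)\asymp1/t$, and $\rho_t(z)\asymp|z|/r$ by Lemma~\ref{lem:geo}(a). The difference $b_t^x-\tilde b_r^x$ is an integral over $|z|\asymp r$, so its increments are at most $c|x-y|^\beta rh(r)$. This gives \eqref{eq:bal}. Note that we used only $\epsilon_j+s_j>1$, and the bound on $|\tilde b_r^x|$ only for $r=1$.
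\end{remark}

\subsection{Main results}
We use the notion of solution from \cite{MS}.

\begin{definition}
A \emph{weak fundamental solution at} $(s,x)\in\RR\times\Rd$ is a set function $\Pi$ which is a finite signed measure on $(s,T)\times\Rd$ for every $T>s$, and satisfies
$$\iint_{(s,\infty)\times\Rd}\big[\partial_u\phi(u,z)+\pL_z\phi(u,z)\big]\,\Pi(du\,dz)=-\phi(s,x),\qquad\phi\in C_c^\infty(\RR\times\Rd).$$
\end{definition}

\begin{theorem}\label{thm:ue}
Assume $\SB$ or $\SBs$. At every $(s,x)$ there is exactly one weak fundamental solution. It equals $p(u-s,x,z)\,dz\,du$ for a continuous function $p\colon(0,\infty)\times\Rd\times\Rd\to[0,\infty)$.
\end{theorem}

Let $P_tf(x):=\int p(t,x,y)f(y)\,dy$.

\begin{theorem}\label{thm:sg}
Assume $\SB$ or $\SBs$. Then $(P_t)_{t>0}$ is a Feller semigroup. If $\pA$ denotes its generator on $C_0$, then
\begin{enumerate}
\item[(i)] $P_t1=1$, and $P_t$ maps bounded Borel functions to continuous functions;
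\item[(ii)] $\pA=\pL$ on $C_0^2\subset D(\pA)$, and $C_c^\infty$ is a core for $\pA$;
\item[(iii)] there is $\lambda_0>0$ such that $\|P_t\|_{q\to q}\le4e^{\lambda_0t}$ for all $t>0$ and $1\le q\le\infty$;
\item[(iv)] the semigroup is differentiable on $C_0$ and on $L^q$, $1<q<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pt}
Assume $\SB$ or $\SBs$. There are $c,\gamma>0$ such that $p(t,\cdot,\cdot)$ is $\gamma$-H\"older continuous on $\RR^{2d}$ for every $t>0$, and
$$p(t,x,y)\le c\,|K_t|,\qquad t\in(0,t_0],\ x,y\in\Rd.$$
Under $\SB$ we also have $\sup_yp(t,x,y)\ge c^{-1}|K_t|$ for all $x\in\Rd$ and $t\le t_0/c$.
\end{theorem}

By Remark~\ref{rem:MS}, Theorems~\ref{thm:ue} and~\ref{thm:sg} contain \cite[Theorems 2.4--2.6]{MS}. We do not prove off-diagonal bounds, so \cite[Theorem 2.7]{MS} is not superseded, and we do not treat $\alpha+\beta=1$. The next theorem limits further extensions.

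\begin{theorem}\label{thm:counter}
Let $d=2$. In each of the following classes there is an operator \eqref{eq:L}, with $\mu$ symmetric and $1/2\le\kappa\le2$, that has two different non-negative weak fundamental solutions at $(0,0)$.
\begin{enumerate}
\item[(a)] For any given $a\in(1,2)$: $b=0$, $\sup_z\|\kappa(\cdot,z)\|_{C^a}<\infty$, and $\mu(dz)\ge\ind_{|z|<1}|z|^{-2-\alpha}dz$ for some $\alpha>0$.
\item[(b)] Condition \eqref{eq:WS} holds, $b$ is bounded and Lipschitz, and $\kappa(x,z)=\kappa(x)$ is H\"older continuous.
\end{enumerate}
\end{theorem}

In (a), all of $\SBs$ holds with $\beta=1$, except that \eqref{eq:WS} is weakened to $H(\xi)\ge c|\xi|^\alpha$ for $|\xi|\ge1$.

\subsection{Examples}
\begin{example}\label{ex:axes}
Let $\mu$ be the sum of the measures $s^{-1-\alpha_i}ds$ on the positive coordinate half-axes, with arbitrary $\alpha_i\in(0,2)$. Then $H(\xi)\asymp\sum_i|\xi_i|^{\alpha_i}$. If \eqref{eq:bdd} and \eqref{eq:hol} hold with $\beta>1-\min_i\alpha_i$, then $\SBs$ is satisfied and
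$$p(t,x,y)\le c\,t^{-(1/\alpha_1+\dots+1/\alpha_d)},\qquad t\le t_0.$$
For $d=2$, $\alpha_1=1/2$, $\alpha_2=3/2$, $\kappa=1$ and $b(x)=(\sin x_2,0)$, the left side of \eqref{eq:bal} reaches the order $t^{-1/3}$. Thus even a smooth drift may be far from constant on the scale of the noise.
\end{example}

\begin{example}
Let $\mu$ be the image of $s^{-1-a}ds$ on $(0,\infty)$, $a\in(0,2)$, under $s\mapsto(s,s^2,\dots,s^d)$. By homogeneity $H(\xi)\asymp\sum_i|\xi_i|^{a/i}$, so $\SBs$ applies for $\beta>1-a/d$.
\end{example}

\section{General approach}\label{sec:gen}

In this section and the next we assume $\SB$ or $\SBs$. We write $\pL_\ve:=\pL+\ve\Delta$ for $\ve\in[0,1]$. Throughout this section $q\in(1,\infty)$, and constants depend only on $d,\mu,\alpha,C_H,\beta,c_\kappa$ and $q$. In particular they do not depend on $\ve$ or $\lambda$.

\subsection{Intrinsic norms}

\begin{lemma}\label{lem:geo}
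Let $0<s\le t\le t_0$.
\begin{enumerate}
\item[(a)] $(t/s)^{1/2}K_t\subset K_s\subset(C_Ht/s)^{1/\alpha}K_t$. Hence $(t/s)^{1/2}\rho_t\le\rho_s\le(C_Ht/s)^{1/\alpha}\rho_t$.
\item[(b)] If $\rho_t(h)\le1$, then $1\wedge|\xi\cdot h|^2\le tH(\xi)$ for all $\xi$.
\item[(c)] There is a matrix $M_t$ with $d^{-1/2}|M_tz|\le\rho_t(z)\le d^{1/2}|M_tz|$ and $|K_t|\le2^d|\det M_t|$. Moreover, $\int(1\wedge\rho_t^2)\,d\mu\le d^2/t$.
\item[(d)] $H(\xi)\le c+c\int_{|z|<1}(1-\cos\xi\cdot z)\,\mu(dz)$ for all $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H(a\xi)\le a^2H(\xi)$ for $a\ge1$. Together with \eqref{eq:WS} and the fact that $K_t$ contains the unit ball, this gives (a). Part (b) is trivial for $\xi\notin K_t$. For $0\ne\xi\in K_t$ it holds because $(tH(\xi))^{-1/2}\xi\in K_t$.

Choose the rows $\xi_1,\dots,\xi_d\in K_t$ of $M_t$ so as to maximize $|\det M_t|$. By Cramer's rule every $\xi\in K_t$ equals $\sum a_i\xi_i$ with $|a_i|\le1$. Thus $\max_i|\xi_i\cdot z|\le\rho_t(z)\le\sum_i|\xi_i\cdot z|$ and $\int(1\wedge\rho_t^2)d\mu\le d\sum_iH(\xi_i)$. This proves (c).

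Finally, let $a^\alpha=2C_H$. For $|\xi|\ge1$,
$$2H(\xi)\le H(a\xi)\le H(\xi)+a^2\int_{|\xi\cdot z|\le1}|\xi\cdot z|^2\mu(dz)\le H(\xi)+3a^2\int(1-\cos\xi\cdot z)\,\mu(dz).$$
Since $\mu(|z|\ge1)<\infty$, we get (d).
\end{proof}

\subsection{Energy inequality}
For $\lambda\ge1$ we introduce a hypothesis, which will be verified in Proposition~\ref{prop:weight}.
\begin{itemize}
\item[$(\mathrm W_\lambda)$] There is a Borel function $m$ with $1/2\le m\le2$ such that $\int m\,\pL_\ve\phi\le\lambda\int m\phi$ for all non-negative $\phi\in W^{2,1}$.
\end{itemize}
Note that $\pL_\ve\colon W^{2,r}\to L^r$ is bounded for $1\le r\le\infty$, by Minkowski's inequality. Let
$$N_r(g):=\|g\|_r+\ve\|\nabla g\|_r+\int_{|z|<1}|z|\,\|\tau_zg-g\|_r\,\mu(dz).$$

\begin{lemma}\label{lem:energy}
Assume $(\mathrm W_\lambda)$. Let $g\in W^{\infty,q}$, $v:=g\pw{q/2}$ and $F:=\|(\lambda-\pL_\ve)g\|_q$. Then
\begin{equation}\label{eq:energy}
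\int(\lambda+H)|\hat v|^2\,d\xi\le c\int m\,g\pw{q-1}(\lambda-\pL_\ve)g\,dx.
\end{equation}
Furthermore, with $r:=q\vee2$,
\begin{enumerate}
\item[(a)] $\lambda\|g\|_q\le cF$;
\item[(b)] $\|\tau_hg-g\|_q^r\le c\,t\,\|g\|_q^{r-1}F$ if $t\le t_0$ and $\rho_t(h)\le1$;
\item[(c)] $N_q(g)^2\le c\|g\|_qF$ if $q\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a convex $\Phi\in C^2(\RR)$,
$$\pL_\ve\Phi(g)-\Phi'(g)\pL_\ve g=\ve\Phi''(g)|\nabla g|^2+\int\big[\Phi(\tau_zg)-\Phi(g)-\Phi'(g)(\tau_zg-g)\big]\kappa\,d\mu,$$
and both terms on the right are non-negative. We multiply by $m$, integrate and use $(\mathrm W_\lambda)$. If $q\ge2$ we take $\Phi(s)=|s|^q$. If $q<2$ we take $\Phi(s)=(s^2+\eta^2)^{q/2}-\eta^q$ and let $\eta\to0$, using Fatou's lemma. In both cases $\Phi(g)\in W^{2,1}$. Recall the Stroock--Varopoulos type relations
$$|s|^q-|a|^q-qa\pw{q-1}(s-a)\asymp(s-a)^2(|s|+|a|)^{q-2}\asymp(s\pw{q/2}-a\pw{q/2})^2.$$
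They hold because the three expressions are $q$-homogeneous and, on the unit circle, vanish only for $s=a$ and exactly to second order. We obtain
$$\lambda\|v\|_2^2+\int_{|z|<1}\|\tau_zv-v\|_2^2\,\mu(dz)+\ve\int_{g\ne0}|g|^{q-2}|\nabla g|^2\le c\int m\,g\pw{q-1}(\lambda-\pL_\ve)g\le c\|g\|_q^{q-1}F.$$
This gives (a), and \eqref{eq:energy} follows by Lemma~\ref{lem:geo}(d). The same relations, with H\"older's inequality if $q<2$, give
$$\|\tau_hg-g\|_q^r\le c\|g\|_q^{r-q}\|\tau_hv-v\|_2^2.$$
By Lemma~\ref{lem:geo}(b), $\|\tau_hv-v\|_2^2\le ct\int H|\hat v|^2$ if $\rho_t(h)\le1$, which proves (b). For $q\le2$ we similarly have $\|\nabla g\|_q^2\le\|g\|_q^{2-q}\int_{g\ne0}|g|^{q-2}|\nabla g|^2$. Now (c) follows from the Cauchy--Schwarz inequality with respect to $\mu$.
\end{proof}

\subsection{Commutator estimates}
For $j\ge0$ we put
$$t_j:=(4d)^{-2j}t_0,\quad T_j:=M_{t_j}\quad\text{under }\SB;\qquad t_j:=4^{-\alpha j}t_0,\quad T_j:=4^jI\quad\text{under }\SBs.$$
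By Lemma~\ref{lem:geo}, in both cases there is $\Lambda\ge4$ such that
\begin{equation}\label{eq:T}
4|T_jz|\le|T_{j+1}z|\le\Lambda|T_jz|,\qquad|T_0z|\asymp|z|,\qquad\rho_{t_j}(z)\le c|T_jz|,\qquad t_j\le4^{-\alpha j}t_0.
\end{equation}
Fix a real even Schwartz function $\chi$ such that $\hat\chi(\xi)=\int e^{-i\xi\cdot h}\chi(h)dh$ equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let
$$S_ju(x):=\int\chi(h)\,u(x-T_j^{-1}h)\,dh,\qquad S_{-1}:=0,\qquad u_j:=(S_j-S_{j-1})u.$$
By \eqref{eq:T}, $S_jS_k=S_j$ for $j<k$. The symbol of $S_j$ equals $1$ for $|\xi|\le c^{-1}4^j$ and vanishes for $|\xi|\ge c\Lambda^j$. We use Bernstein's inequalities for functions with bounded spectrum without further comment.

Let $A_y$ be the operator \eqref{eq:L} with coefficients frozen at $y$. Define
$$\Omega_j(g):=\Big\|\sup_{|T_j(y-y')|\le1}|(A_y-A_{y'})g|\Big\|_q,\qquad E(g):=\|g\|_q+\|\nabla g\|_q+\int_{|z|<1}\|\pR_zg\|_q\,\mu(dz).$$
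Subdividing segments shows that $\Omega_j\le c\,\Omega_{j+1}$. By \eqref{eq:hol},
\begin{equation}\label{eq:E}
\Big\|\sup_{y\ne y'}\frac{|(A_y-A_{y'})g|}{|y-y'|^\beta}\Big\|_q\le cE(g),\qquad\text{and so}\qquad\Omega_j(g)\le c4^{-\beta j}E(g).
\end{equation}

\begin{lemma}\label{lem:comm}
For $u\in W^{2,q}$ we have $\|[S_j,\pL]u\|_q\le c\sum_{k\ge0}\Omega_{j\vee k}(u_k)$.
\end{lemma}

\begin{proof}
Since $A_x$ commutes with translations,
\begin{equation}\label{eq:comm}
[\tau_h,\pL]g(x)=\big((A_{x+h}-A_x)g\big)(x+h).
\end{equation}
Hence $\|[S_j,\pL]g\|_q\le\Omega_j(g)\int(1+|h|)|\chi(h)|dh$. This handles $g=u_k$ for $k\le j+2$. For $k\ge j+3$ we have $S_ju_k=S_{k-2}u_k=0$ and $S_j=S_jS_{k-2}$. Therefore $[S_j,\pL]u_k=S_j[S_{k-2},\pL]u_k$, whose norm is at most $c\,\Omega_k(u_k)$. Finally, $u=\sum u_k$ in $W^{2,q}$.
\end{proof}

\begin{lemma}\label{lem:key}
There is $\delta\in(0,\frac{\alpha\wedge1}4]$, independent of $q$, with the following property. Assume $(\mathrm W_\lambda)$, let $u\in L^q$ and $F_k:=\|(\lambda-\pL_\ve)u_k\|_q$. Then for $j\ge k\ge0$,
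\begin{equation}\label{eq:key}
\|u_k\|_q\le c\lambda^{-2\delta}2^{-4\delta k}F_k,\qquad\Omega_j(u_k)\le c\lambda^{-\delta}2^{-2\delta j}F_k.
\end{equation}
\end{lemma}

\begin{proof}
We write $g=u_k$, $F=F_k$ and $\|\cdot\|=\|\cdot\|_q$.

\emph{Step 1: reduction.} For $k\ge2$ we have $g=g-S_{k-2}g$. Subdividing the shifts and using \eqref{eq:T}, we get $\|g\|\le c\sup_{\rho_{t_k}(h)\le1}\|\tau_hg-g\|$. So Lemma~\ref{lem:energy}(a),(b) give, for all $k\ge0$,
\begin{equation}\label{eq:coer}
\|g\|\le c\,(\lambda^{-1}\wedge t_k)\,F\le c\lambda^{-1/2}2^{-\alpha k}F.
\end{equation}
This proves the first bound in \eqref{eq:key}. By \eqref{eq:E} we also have $\Omega_j(g)\le c4^{-\beta j}\Lambda^{2j}\lambda^{-1}F$. It suffices to find $\beta'\in(0,\beta]$, independent of $q$, such that
\begin{equation}\label{eq:goal}
\Omega_j(g)\le c4^{-\beta'j}F.
\end{equation}
Indeed, then $\Omega_j(g)\le c4^{-\beta'j}(\Lambda^{2j}/\lambda)^\delta F$, and we take $\delta$ small.

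\emph{Step 2: the case $\SB$.} Let $t=t_k$. Then
$$(A_y-A_{y'})g=(b_t^y-b_t^{y'})\cdot\nabla g+\int\big(\tau_zg-g-\ind_{\rho_t(z)<1}z\cdot\nabla g\big)\big(\kappa(y,z)-\kappa(y',z)\big)\mu(dz).$$
The spectrum of $g\circ T_k^{-1}$ lies in the ball of radius $2$. Hence the first bracket in the integral has norm at most $c(1\wedge\rho_t(z)^2)\|g\|$, and $\|\sup_{\rho_t(w)\le1}|w\cdot\nabla g|\,\|\le c\|g\|$. If $|T_j(y-y')|\le1$, then $\rho_t(y-y')\le\sqrt d$ and $|y-y'|\le c4^{-j}$. Thus \eqref{eq:hol}, \eqref{eq:bal} and Lemma~\ref{lem:geo}(c) yield $\Omega_j(g)\le c4^{-\beta j}t^{-1}\|g\|$. Now \eqref{eq:goal} follows from \eqref{eq:coer}.

\emph{Step 3: directional blocks under $\SBs$.} Fix $\theta$ with $(1-\alpha)\vee0<\theta<\beta$. By \eqref{eq:E}, we get \eqref{eq:goal} with $\beta'=\beta-\theta$ once we prove
\begin{equation}\label{eq:Egoal}
E(g)\le c4^{\theta k}F.
\end{equation}
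For $\psi\in C_c^\infty(\RR)$, the operator with symbol $\psi(h\cdot\xi)$ is $\psi(h\cdot D)=\int\check\psi(s)\tau_{-sh}\,ds$. It is bounded on $L^q$ uniformly in $h$. Take a real even $\psi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $D_h:=\psi_0(h\cdot D)-\psi_0(2h\cdot D)$. For $0<\rho_{t_0}(h)\le1$ let
$$\sigma(h):=\inf\{t\in(0,t_0]\colon\rho_t(h)\le1\}.$$
By Lemma~\ref{lem:geo}(a),
\begin{equation}\label{eq:sigma}
|h|^2\le c\,\sigma(h),\qquad\sigma(ah)\le C_Ha^\alpha\sigma(h)\quad\text{for }0<a\le1.
\end{equation}
The spectrum of $D_hg$ lies in $\{1/2\le|h\cdot\xi|\le2\}$, where $e^{ih\cdot\xi}\ne1$. So $D_hg=\psi(h\cdot D)(\tau_h-I)D_hg$ for a fixed $\psi$. Lemma~\ref{lem:energy}(b), \eqref{eq:comm} and \eqref{eq:E} give
$$\|D_hg\|\le c\,\sigma(h)\,\|(\lambda-\pL_\ve)D_hg\|\le c\,\sigma(h)\big(F+|h|^\beta E(g)\big).$$
We claim that for $\eta\in(0,1)$, with $c$ independent of $\eta$,
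\begin{equation}\label{eq:Dh}
\|D_hg\|\le c\,\sigma(h)|h|^\theta G,\qquad G:=\eta^{-3}4^{\theta k}F+\eta^{\beta-\theta}E(g).
\end{equation}
For $|h|\le\eta$ this follows from the previous display, because $D_hg=0$ unless $4^{k+1}|h|\ge1$. For $|h|>\eta$ we use $\|D_hg\|\le c\|g\|\le cF$ and $\sigma(h)|h|^\theta\ge c^{-1}\eta^3$.

\emph{Step 4: summation.} Let $0<\rho_{t_0}(z)\le1$, and let $n_0\ge0$ be the largest integer with $\rho_{t_0}(2^{n_0}z)\le1$. Then
$$g=\psi_0(2^{n_0+1}z\cdot D)g+\sum_{n\le n_0}D_{2^nz}g,$$
with finitely many non-zero terms. For smooth $w$, the norm $\|\pR_zw\|$ is bounded both by $\|(z\cdot\nabla)^2w\|$ and by $2\|w\|+\|z\cdot\nabla w\|$. Since $2^{-n_0}\le c|z|$,
$$\|\pR_zg\|\le c|z|^2\|g\|+c\sum_{n\le n_0}(2^{-n}\wedge4^{-n})\|D_{2^nz}g\|.$$
We insert \eqref{eq:Dh} and use \eqref{eq:sigma}. The terms with $n\le0$ contribute at most
$$cG\,\sigma(z)|z|^\theta\sum_{n\le0}2^{n(\alpha+\theta-1)}\le cG\,\sigma(z)^{1+\theta/2},$$
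because $\alpha+\theta>1$. A term with $n>0$ is at most $cG\,4^{-n}\sigma(2^nz)^{1+\theta/2}$. With $s_i:=2^{-i}t_0$ we have
$$\sigma(h)^{1+\theta/2}\le c\sum_{i\ge0}s_i^{1+\theta/2}\ind_{\rho_{s_i}(h)>1},\qquad\sum_{n\ge0}4^{-n}\ind_{2^n\rho>1}\le c(1\wedge\rho^2).$$
Therefore
$$\|\pR_zg\|\le c|z|^2\|g\|+cG\sum_{i\ge0}s_i^{1+\theta/2}\big(1\wedge\rho_{s_i}(z)^2\big).$$
Taking for $z$ fixed multiples of the coordinate vectors, we get $\|\nabla g\|\le c(\|g\|+G)$. Next we integrate with respect to $\mu$. By Lemma~\ref{lem:geo}(c) the sum contributes at most $cG\sum_is_i^{\theta/2}\le cG$. The remaining set $\{|z|<1,\ \rho_{t_0}(z)>1\}$ has finite measure, and on it $\|\pR_zg\|\le2\|g\|+\|\nabla g\|$. Altogether,
$$E(g)\le c\eta^{-3}4^{\theta k}F+c\eta^{\beta-\theta}E(g).$$
Since $E(g)<\infty$, a small $\eta$ gives \eqref{eq:Egoal}.
\end{proof}

We fix $\delta$ and define a norm of negative order by $[f]_q:=\sum_{k\ge0}2^{-\delta k}\|f_k\|_q$. Clearly $[f]_q\le c\|f\|_q$.

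\begin{proposition}\label{prop:apriori}
There is $\lambda(q)\ge1$ such that the following holds. If $\lambda\ge\lambda(q)$, $(\mathrm W_\lambda)$ is satisfied, $u\in W^{2,q}$ and $f=(\lambda-\pL_\ve)u$, then
\begin{equation}\label{eq:apriori}
\|[S_j,\pL]u\|_q\le c\lambda^{-\delta}2^{-\delta j}[f]_q,\qquad\|u_j\|_q\le c\lambda^{-\delta}2^{-3\delta j}[f]_q,\qquad j\ge0.
\end{equation}
If $q\le2$, then also $N_q(u)\le c\lambda^{-\delta}[f]_q$.
\end{proposition}

\begin{proof}
The numbers $F_k$ are bounded, so $\Sigma:=\sum2^{-\delta k}F_k<\infty$. Lemmas~\ref{lem:comm} and~\ref{lem:key} give $\|[S_j,\pL]u\|_q\le c\lambda^{-\delta}2^{-\delta j}\Sigma$. Since
$$(\lambda-\pL_\ve)u_j=f_j+[S_j-S_{j-1},\pL]u,$$
we get $\Sigma\le[f]_q+c\lambda^{-\delta}\Sigma$. Thus $\Sigma\le2[f]_q$ for large $\lambda$, and \eqref{eq:apriori} follows. By Lemma~\ref{lem:energy}(c) and \eqref{eq:key}, $N_q(u)\le c\sum(\|u_k\|_qF_k)^{1/2}\le c\lambda^{-\delta}\Sigma$.
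\end{proof}

\subsection{Existence of the weight}
Fix $q_0\in(1,2]$ with $\Lambda^{d(1-1/q_0)}\le2^{\delta/4}$. Then
\begin{equation}\label{eq:q0}
\|f_k\|_{q_0}\le c2^{\delta k/4}\|f\|_1,\qquad[f]_{q_0}\le c\|f\|_1.
\end{equation}

\begin{proposition}\label{prop:weight}
There is $\lambda_0\ge2$ such that $(\mathrm W_{\lambda_0})$ holds for every $\ve\in[0,1]$.
\end{proposition}

\begin{proof}
In Steps 1 and 2 we assume $(\mathrm W_\lambda)$ for some $\lambda\ge\lambda(q_0)$.

\emph{Step 1.} Let $u\in C_c^\infty$ be supported in a ball $B(a,\sqrt d)$, and put $f=(\lambda-\pL_\ve)u$. We claim that
\begin{equation}\label{eq:local}
\Big|\int\pL_\ve u\Big|+N_1(u)\le c\lambda^{-\delta}\|f\|_1.
\end{equation}
By H\"older's inequality $N_1(u)\le cN_{q_0}(u)$, so the second term is handled by Proposition~\ref{prop:apriori} and \eqref{eq:q0}. Let $\zeta$ be a translate of a fixed function in $C_c^\infty$, equal to $1$ on $B(a,\sqrt d+1)$. Outside this ball only the jumps $|z|\ge1$ contribute to $\pL_\ve u$, so $\int|(1-\zeta)\pL_\ve u|\le c\|u\|_1$. Further,
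$$\int\zeta\,\pL_\ve u=\sum_j\int\zeta_j\,S_{j+1}\pL_\ve u=\sum_j\int\zeta_j\,\big([S_{j+1},\pL]u+\pL_\ve S_{j+1}u\big).$$
By \eqref{eq:apriori} and \eqref{eq:q0}, the last bracket has $L^{q_0}$ norm at most $c\Lambda^{2j}\lambda^{-\delta}\|f\|_1$. The norms of the blocks $\zeta_j$ in the dual space decay faster than any geometric sequence. This proves \eqref{eq:local}.

\emph{Step 2.} Let $\phi_a=\phi(\cdot-a)$, $a\in\mathbb Z^d$, be a smooth partition of unity with $\phi$ supported in $B(0,\sqrt d)$. For any $u\in C_c^\infty$,
$$\pL_\ve(\phi_au)-\phi_a\pL_\ve u=u\,\pL_\ve\phi_a+2\ve\nabla\phi_a\cdot\nabla u+\int(\tau_z\phi_a-\phi_a)(\tau_zu-u)\,\kappa\,d\mu.$$
We have $\sum_a(|\pL_\ve\phi_a|+|\nabla\phi_a|)\le c$ and $\sum_a|\tau_z\phi_a-\phi_a|\le c(1\wedge|z|)$. Applying \eqref{eq:local} to each $\phi_au$ and summing, we obtain
$$\Big|\int\pL_\ve u\Big|+N_1(u)\le c\lambda^{-\delta}\big(\|(\lambda-\pL_\ve)u\|_1+N_1(u)\big).$$
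Choose $\lambda_0\ge2\vee\lambda(q_0)$ with $c\lambda_0^{-\delta}\le1/4$. If $\lambda\ge\lambda_0$, then $|\int\pL_\ve u|\le\frac14\|(\lambda-\pL_\ve)u\|_1$. By the Hahn--Banach theorem there is $m_0$ with $|m_0|\le1/4$ and
$$\int\pL_\ve u=\int m_0\,(\lambda-\pL_\ve)u$$
for $u\in C_c^\infty$, hence for $u\in W^{2,1}$. For $m:=1+m_0$ and $u\ge0$ this gives $\int m\pL_\ve u=\lambda\int m_0u\le\frac\lambda2\int mu$. We have shown that
\begin{equation}\label{eq:descent}
(\mathrm W_\lambda)\ \Longrightarrow\ (\mathrm W_{\lambda/2}),\qquad\lambda\ge\lambda_0.
\end{equation}

\emph{Step 3.} Mollify $b$ and $\kappa$ in $x$ at scale $1/n$. The resulting operators $\pL^n_\ve$ satisfy our assumptions with the same constants. We have $\int\pL^n_\ve\phi=\int V_n\phi$ with the bounded function
$$V_n(x)=-\operatorname{div}b^n(x)+\int\big(\kappa^n(x-z,z)-\kappa^n(x,z)+\ind_{|z|<1}z\cdot\nabla_x\kappa^n(x,z)\big)\mu(dz).$$
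So $\pL^n_\ve$ satisfies $(\mathrm W_{2^k\lambda_0})$ with $m=1$ for some $k=k(n)$. By \eqref{eq:descent} it satisfies $(\mathrm W_{\lambda_0})$ with some weight $m_n$. Since $\pL^n_\ve\phi\to\pL_\ve\phi$ in $L^1$ for $\phi\in W^{2,1}$, any weak$^*$ limit point of $(m_n)$ is the required weight.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

From now on $m$ is the weight of Proposition~\ref{prop:weight} for $\ve=0$. We fix $q_1$ so large that, with $\vartheta_1:=d/(d+\beta q_1)$,
\begin{equation}\label{eq:q1}
\Lambda^{d/q_1}\le2^\delta,\qquad2^{-\delta(1-\vartheta_1)}\Lambda^{(3+d)\vartheta_1}<1.
\end{equation}

\subsection{Construction of the semigroup}

\begin{lemma}\label{lem:range}
Let $1<q<\infty$, $\lambda>\lambda_0\vee\lambda(q)\vee\lambda(q_1)$ and $f\in C_c^\infty$. There are $v^n\in W^{\infty,q}\subset C_0^2$ such that $(\lambda-\pL)v^n\to f$ uniformly and in $L^q$.
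\end{lemma}

\begin{proof}
Let $\ve>0$. For $1<r<\infty$ and every $\eta>0$ we have $\|\pL u\|_r\le\eta\|\Delta u\|_r+c_\eta\|u\|_r$. Hence
$$\lambda'-\pL_\ve\colon W^{2,q}\cap W^{2,q_1}\to L^q\cap L^{q_1}$$
is invertible for large $\lambda'$. By Lemma~\ref{lem:energy}(a) the resolvent has norm at most $c/\lambda'$ at every point $\lambda'\ge\lambda_0$ of the resolvent set. So this set contains $[\lambda_0,\infty)$.

Let $u$ solve $(\lambda-\pL_\ve)u=f$, and put $v=S_ju$, $w=[S_j,\pL]u$. Then
$$(\lambda-\pL)v=S_jf+w+\ve\Delta v.$$
The following constants depend on $f$ and $\lambda$, but not on $j$ or $\ve$. By \eqref{eq:apriori}, $\|w\|_q+\|w\|_{q_1}\le c2^{-\delta j}$. Also $\|v\|_{C^3}+\|\Delta v\|_q\le c\Lambda^{(3+d)j}$, so the displayed identity gives $\|w\|_{C^\beta}\le c\Lambda^{(3+d)j}$. The interpolation inequality $\|w\|_\infty\le c\|w\|_{q_1}^{1-\vartheta_1}\|w\|_{C^\beta}^{\vartheta_1}$ and \eqref{eq:q1} show that $\|w\|_\infty\to0$ as $j\to\infty$, uniformly in $\ve$. It remains to take $j$ large and then $\ve$ small.
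\end{proof}

The operator $\pL\colon C_0^2\to C_0$ is bounded and satisfies the positive maximum principle. By Lemma~\ref{lem:range}, $\lambda-\pL$ has dense range. So its closure $\pA$ generates a Feller semigroup $(P_t)$ by the Hille--Yosida--Ray theorem \cite[Theorem 4.2.2]{EK}. Since $C_c^\infty$ is dense in $C_0^2$, Theorem~\ref{thm:sg}(ii) follows.

Let $\phi\in C_c^\infty$ satisfy $0\le\phi\le1$ and $\phi=1$ near $0$, and put $\phi_R:=\phi((\cdot-x)/R)$. Then
\begin{equation}\label{eq:tail}
1-P_t\phi_R(x)\le t\|\pL\phi_R\|_\infty\longrightarrow0,\qquad R\to\infty.
\end{equation}
Thus the transition kernels of $P_t$ have total mass one.

By \eqref{eq:energy}, $\pL-\lambda_0$ on $W^{\infty,q}$ is dissipative in $L^q(m\,dx)$. By Lemma~\ref{lem:range} and the Lumer--Phillips theorem, the closure $\pA_q$ of $\pL$ generates a semigroup of norm at most $e^{\lambda_0t}$ in $L^q(m\,dx)$. Lemma~\ref{lem:range} also shows that the resolvents of $\pA_q$ and $\pA$ agree on $C_c^\infty$ for all large $\lambda$, so the semigroups agree as well. This proves Theorem~\ref{thm:sg}(iii) for $1<q<\infty$. The case $q=1$ follows by letting $q\to1$, and $q=\infty$ will be clear from the existence of the density. The estimates \eqref{eq:apriori} with $\ve=0$ extend by closure to $u\in D(\pA_q)$, and \eqref{eq:energy} with $q=2$ extends to $D(\pA_2)$.

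\subsection{Uniqueness}
Let $\Pi$ be the difference of two weak fundamental solutions at $(s,x)$. Since $C_c^\infty$ is a core,
$$\iint\big[\theta'(u)g(z)+\theta(u)\pA g(z)\big]\Pi(du\,dz)=0,\qquad\theta\in C_c^\infty(\RR),\ g\in D(\pA).$$
We apply this to $\theta(\cdot+r)$ and $P_rg$. It shows that the function $r\mapsto\iint\theta(u+r)P_rg(z)\,\Pi(du\,dz)$ has zero derivative on $[0,\infty)$. This function vanishes for large $r$, because $u>s$. So it vanishes at $r=0$ for all $\theta$ and $g$, and $\Pi=0$.

\subsection{Pointwise estimates}
We use Nash's method \cite{Na}. Let $f\in D(\pA_2)$ and $y(t):=e^{-2\lambda_0t}\int m(P_tf)^2$. By \eqref{eq:energy}, on bounded time intervals
\begin{equation}\label{eq:y}
\int(1+H)|\widehat{P_tf}|^2\le-c\,y'(t).
\end{equation}
Splitting the Fourier integral gives $\|u\|_2^2\le c|K_s|\|u\|_1^2+cs\int H|\hat u|^2$ for $s\le t_0$. If $f\in C_c^\infty$ and $\|f\|_1\le1$, we get $y(t)\le c|K_s|-cs\,y'(t)$ for $s,t\le t_0$. Integrating over $[t/2,t]$ with $s=\eta t$ yields
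$$y(t)\le e^{-1/(2c\eta)}y(t/2)+c|K_{\eta t}|.$$
The quantity $\sup_{t\le t_0}y(t)/|K_t|$ is finite. By Lemma~\ref{lem:geo}(a), a small $\eta$ shows that it is bounded independently of $f$. Thus $\|P_t\|_{1\to2}\le c|K_t|^{1/2}$.

We continue with the extrapolation argument of \cite{Co}. The adjoint $P_t^*$ is bounded on $L^1$ and $L^\infty$, uniformly in $t\le t_0$. For $g\in L^1\cap L^\infty$,
$$\|P_t^*g\|_\infty\le c|K_t|^{1/2}\|P^*_{t/2}g\|_2\le c|K_t|^{1/2}\|P_{t/2}^*g\|_\infty^{1/2}\|g\|_1^{1/2}.$$
So the finite number $M:=\sup_{t\le t_0}\|P_t^*g\|_\infty/|K_t|$ satisfies $M\le c(M\|g\|_1)^{1/2}$. Hence
\begin{equation}\label{eq:ultra}
\|P_t\|_{1\to\infty}\le c|K_t|\le ct^{-d/\alpha},\qquad t\le t_0.
\end{equation}

Now assume $\SB$. Fix $t\le t_0$ and $x$. By Peano's theorem there is a curve with $x_s'=b_t^{x_s}$ and $x_0=x$. Put $\Phi(s,y):=\phi(M_t(y-x_s))$ with $\phi$ as in \eqref{eq:tail}. By \eqref{eq:bal} and Lemma~\ref{lem:geo}(c), $|(\partial_s+\pL)\Phi|\le c_1/t$ with some $c_1\ge1$. Therefore
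\begin{equation}\label{eq:lower}
P_s\Phi(s,\cdot)(x)\ge\tfrac12\quad\text{and}\quad\|\Phi(s,\cdot)\|_1\le\frac c{|K_t|}\le\frac c{|K_s|}\qquad\text{for }s=\frac t{2c_1}.
\end{equation}

\subsection{Time derivative}
The next lemma is the classical Marchaud argument.

\begin{lemma}\label{lem:diff}
Let $(U_t)$ be a strongly continuous semigroup and $\vartheta\in(0,1)$. Suppose that for each $t>0$ we have $\|(U_h-I)U_t\|\le c_th^\vartheta$ for $0<h\le1$. Then $(U_t)$ is differentiable.
\end{lemma}

\begin{proof}
We may assume that $\vartheta$ is irrational. For $Q_h:=h^{-1}(U_h-I)U_{2t}$ we have
$$\|Q_{2h}-Q_h\|=(2h)^{-1}\big\|\big((U_h-I)U_t\big)^2\big\|\le c_t^2h^{2\vartheta-1}.$$
We sum these bounds over $h,2h,4h,\dots\le1$. If $2\vartheta<1$, we get the hypothesis with $2\vartheta$ in place of $\vartheta$, and we repeat. If $2\vartheta>1$, we get $\sup_{h\le1}\|Q_h\|<\infty$. Then $Q_hf$ converges as $h\to0$ for every $f$, since it does so on a dense set.
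\end{proof}

Let $t,h\in(0,1]$, $f\in L^2$ and $g:=(P_h-I)f$. We have $g=\pA_2u$ for $u=\int_0^hP_sf\,ds$. So \eqref{eq:apriori}, with a fixed $\lambda$, gives
$$\|S_jg\|_2\le\|\pL S_ju\|_2+\|[S_j,\pL]u\|_2\le c(\Lambda^{2j}h+2^{-\delta j})\|f\|_2.$$
The same bound holds for $S_jP_sg$, $s\le1$, as we may replace $f$ by $P_sf$. By \eqref{eq:WS}, \eqref{eq:y} and density, $\int_0^1\|(I-S_j)P_sg\|_2^2\,ds\le c4^{-\alpha j}\|g\|_2^2$. We also have $t\|P_tg\|_2^2\le c\int_0^t\|P_sg\|_2^2ds$. Choosing $j$ suitably, we find $\vartheta>0$ such that
\begin{equation}\label{eq:L2}
\|(P_h-I)P_t\|_{2\to2}\le ct^{-1/2}h^\vartheta.
\end{equation}
By interpolation and Lemma~\ref{lem:diff}, $(P_t)$ is differentiable on $L^q$ for $1<q<\infty$.

To treat $C_0$, let $\pL'$ and $P_t'$ correspond to the coefficient $\kappa(x,z)\ind_{|z|<1}$, which satisfies the same assumptions. Then $\|\pL'\phi_R\|_\infty\le c/R$ for $R\ge1$. For $f\in C_0$ with $\|f\|_\infty\le1$, write $f=f\phi_R+f(1-\phi_R)$. We apply \eqref{eq:ultra} and \eqref{eq:L2} to the first part and \eqref{eq:tail} to the second:
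$$|(P'_h-I)P'_{2t}f(x)|\le c\,t^{-d/(2\alpha)-1/2}h^\vartheta R^{d/2}+c/R.$$
The left side is also at most $2$. Optimizing in $R$, we bound it by $c(t^{-d/(2\alpha)-1/2}h^\vartheta)^\eta$ for every small $\eta>0$. Hence $\|(P_h'-I)P_t'\|\le ct^{-1/2}h^{\vartheta'}$ on $C_0$ for some $\vartheta'\in(0,1)$. The operator $\pL-\pL'$ is bounded on $C_0$, and
$$P_t=P_t'+\int_0^tP'_{t-s}(\pL-\pL')P_s\,ds.$$
So $P_t$ satisfies the same estimate. Lemma~\ref{lem:diff} completes the proof of Theorem~\ref{thm:sg}(iv).

\subsection{Integral kernel and existence}
Define $\gamma$ by $\Lambda^\gamma=2^{\delta/2}$ and fix a large $\lambda$. If $u=(\lambda-\pA_{q_1})^{-1}f$, then \eqref{eq:apriori} and \eqref{eq:q1} give
$$\|\tau_hu-u\|_\infty\le c\sum_j(\Lambda^j|h|)^\gamma2^{-2\delta j}\|f\|_{q_1}\le c|h|^\gamma\|f\|_{q_1}.$$
Similarly, by \eqref{eq:apriori} and \eqref{eq:q0}, for $f\in L^1\cap L^{q_0}$,
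$$\|(\lambda-\pA_{q_0})^{-1}(\tau_hf-f)\|_{q_0}\le c\,[\tau_hf-f]_{q_0}\le c|h|^\gamma\|f\|_1.$$
By differentiability, $B_q:=(\lambda-\pA_q)P_{t/2}$ is bounded on $L^q$. By \eqref{eq:ultra}, $P_{t/2}$ maps $L^1$ to $L^{q_1}$ and $L^{q_0}$ to $L^\infty$. The factorizations
$$P_t=(\lambda-\pA_{q_1})^{-1}B_{q_1}P_{t/2}=P_{t/2}B_{q_0}(\lambda-\pA_{q_0})^{-1}$$
therefore give
$$\|(\tau_h-I)P_t\|_{1\to\infty}+\|P_t(\tau_h-I)\|_{1\to\infty}\le c_t|h|^\gamma.$$
A bounded operator from $L^1$ to $L^\infty$ has a kernel in $L^\infty(\RR^{2d})$ of the same norm. So $P_t$ has a $\gamma$-H\"older kernel $p(t,x,y)\ge0$. By \eqref{eq:ultra} and \eqref{eq:L2}, the map $t\mapsto P_t=P_sP_{t-2s}P_s$ is continuous in the norm $\|\cdot\|_{1\to\infty}$, so $p$ is jointly continuous. For $f\in C_c^\infty$, both sides of $P_tf(x)=\int p(t,x,y)f(y)dy$ are continuous in $x$. Thus $p(t,x,\cdot)$ is the transition density for every $x$.

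Theorem~\ref{thm:pt} now follows from \eqref{eq:ultra} and \eqref{eq:lower}. Theorem~\ref{thm:sg}(i) follows from \eqref{eq:tail} and Scheff\'e's lemma. Finally, for $\phi\in C_c^\infty(\RR\times\Rd)$,
$$\frac d{du}P_{u-s}\phi(u,\cdot)=P_{u-s}(\partial_u+\pL)\phi(u,\cdot).$$
Integrating over $u>s$ gives the existence part of Theorem~\ref{thm:ue}. \qed

\appendix
\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

As in the Peano phenomenon used in \cite{TTW}, we show that the process remembers from which side its starting point approaches the origin. Suppose that there are $g\in C_b(\RR^2)$, a bounded interval $I\subset(0,\infty)$ of positive length, and solutions $X^{n,\pm}$ of the martingale problem for $\pL$ started at points $x_n^\pm\to0$, such that
\begin{equation}\label{eq:crit}
\pm\,\mathbb E\,g(X_t^{n,\pm})\ge1/4,\qquad t\in I,\ n\in\mathbb N.
\end{equation}
As in \eqref{eq:tail}, the measures $\mathbb P(X_u^{n,\pm}\in dz)\,du$ are tight over bounded time intervals. For a test function $\phi$, the function $(\partial_u+\pL)\phi$ is bounded and continuous. So subsequential limits of these measures are weak fundamental solutions at $(0,0)$, and the two signs give different limits. It therefore suffices to verify \eqref{eq:crit}.

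\subsection{Proof of (a)}
Fix $\gamma\in(a,2)$ and an integer $\ell$ with $\ell(2-\gamma)\ge6$. Put $\alpha:=(\gamma-a)/(8\ell^2)$. For a large integer $R$ and $n\ge0$ let
$$r_n:=R^{-\ell^n},\qquad\omega_n:=r_n^{a-\gamma},\qquad\eta_n:=(r_{n+1}/r_n)^a,\qquad s_n:=\omega_n^{-1/2}.$$
Let $v_n=(1,0)$ for odd $n$ and $v_n=(0,1)$ for even $n$. Put $\theta_n(x):=2\pi\,x\cdot v_n/r_n$ and $B_{-1}=B_0=0$. For $n\ge1$ define
$$B_n:=\frac{r_n\omega_n}{2\pi}\big(\sin2\theta_n+\eta_n\sin\theta_{n+1}\big),\qquad k_n:=\tfrac12r_n^{\gamma-1}(B_n-B_{n-2}).$$
We have $2\pi r_n^{\gamma-1}B_n=r_n^a\sin2\theta_n+r_{n+1}^a\sin\theta_{n+1}$ and $\gamma>1$. So $|k_n|\le1/2$, and the $k_n$ are bounded in $C^a$. Let $b=0$, $\mu_0(dz):=\ind_{|z|<1}|z|^{-2-\alpha}dz$ and
$$\mu:=\mu_0+\sum_{n\ge1}r_n^{-\gamma}(\delta_{r_nv_n}+\delta_{-r_nv_n}),\qquad\kappa(x,\pm r_nv_n):=1\mp k_n(x),$$
with $\kappa(x,z):=1$ for all other $z$.

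Fix $N\ge2$. The coefficients are bounded and continuous, so the martingale problem has a solution $X$ started at $x=r_Nv_N/4$ \cite[Theorems 4.5.4 and 4.3.8]{EK}. It equals $x$ plus the compensated sum of its jumps, whose compensator is $\kappa(X_t,z)\mu(dz)dt$ \cite[Theorem II.2.42]{JS}. Compensating the jumps $\pm r_kv_k$ produces the drift $(B_k-B_{k-2})v_k$. Since $r_k\in r_n\mathbb Z$ for $k\le n$, we get
$$X_t\cdot v_n\equiv x\cdot v_n+\int_0^tB_n(X_s)\,ds+M_t^n\pmod{r_n}.$$
Here $M^n$ is the $v_n$-component of the compensated sum of the jumps coming from $\mu_0$ and from the atoms with $k\ge n+2$.

Let $\varrho=r_{n+1}^2$. The $\mu_0$-jumps larger than $\varrho$ need no compensation, and they occur before time $s_{n-1}$ with probability at most $cs_{n-1}\varrho^{-\alpha}$. Doob's inequality for the rest of $M^n$ gives
$$\mathbb P\Big(\sup_{t\le s_{n-1}}|M^n_t|>r_{n+1}^2\Big)\le cs_{n-1}\varrho^{-\alpha}+c\varrho^{-2}r_{n+2}^{2-\gamma}\le c\,r_{n-1}^{(\gamma-a)/4}+c\,r_{n+1}^2.$$
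For large $R$ the sum over $n\ge1$ is at most $1/10$. We argue outside the union of these events. All inequalities below hold for large $R$, uniformly in $n$ and $N$.

For $1\le n\le N$ put $Y_n(t):=\frac\pi2\ind_{n=N}+\frac{2\pi}{r_n}\int_0^tB_n(X_s)ds$. If $n<N$, then $|x\cdot v_n|\le r_{n+2}\le r_{n+1}^2$. So on $[0,s_{n-1}]$ the angle $\theta_n(X_t)$ differs from $Y_n(t)$, modulo $2\pi$, by at most $4\pi r_{n+1}^2/r_n\le\eta_n/100$. Hence, almost everywhere on that interval,
\begin{equation}\label{eq:ode}
\big|Y_n'-\omega_n\sin2Y_n-\omega_n\eta_n\sin\theta_{n+1}(X)\big|\le\omega_n\eta_n/50.
\end{equation}
In particular, $Y_n$ cannot leave $J:=[\pi/4,3\pi/4]$ up to time $s_{n-1}$.

We show by descending induction that $Y_n\in J$, and thus $\sin\theta_n(X)\ge1/2$, on $[s_n,s_{n-1}]$. This is clear for $n=N$. Assume it for $n+1$. By \eqref{eq:ode}, $|Y_n'|\le2\omega_n(|Y_n|+\eta_n)$. Since $\omega_ns_{n+1}=\omega_n^{1-\ell/2}$ is small, $|Y_n(s_{n+1})|\le\eta_n/100$. On $[s_{n+1},s_n]$, as long as $-\eta_n/20\le Y_n\le\pi/4$,
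$$Y_n'\ge\omega_n(\sin2Y_n+\eta_n/3)\ge\omega_n(Y_n+\eta_n/10).$$
So $Y_n$ reaches $J$ within time $\omega_n^{-1}\log(20/\eta_n)\le s_n-s_{n+1}$. This completes the induction.

Thus $\mathbb E\sin\theta_1(X_t)\ge0.45-0.1$ for $t\in[s_1,s_0]$. Since $\kappa(-x,-z)=\kappa(x,z)$, the process $-X$ is a solution started at $-x$. Letting $N\to\infty$ gives \eqref{eq:crit}. \qed

\subsection{Proof of (b)}
Let $U$ be a symmetric $\frac14$-stable process and $Z$ an independent Cauchy process, both on $\RR$ and started at $0$. Let $\mu$ be the L\'evy measure of $(U,Z)$. Then \eqref{eq:WS} holds with $\alpha=1/4$. Take $\phi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
$$\Psi(y):=y^4\sin(1/y)\phi(y),\qquad B:=\Psi',\qquad\Gamma(y):=(1\wedge|y|)^{0.01}\operatorname{sgn}y.$$
The function $B$ is bounded and Lipschitz. Let
$$b(x):=(B(x_2),0),\qquad w(x):=1+\tfrac12\Gamma(x_1)\Gamma(B(x_2)),\qquad\kappa:=1/w.$$
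The equation
\begin{equation}\label{eq:Y}
Y_t=x_1+U_t+\int_0^tB(Z_s)\,ds+\frac12\int_0^t\Gamma(Y_s)\,\big|B(Z_s)\Gamma(B(Z_s))\big|\,ds
\end{equation}
has a weak solution, because its drift is bounded and continuous. The pair $(Y,Z)$ solves the martingale problem for $w\pL$ started at $(x_1,0)$. We claim that almost surely, for all small $t$,
\begin{equation}\label{eq:as}
|U_t|+\Big|\int_0^tB(Z_s)ds\Big|\le t^{3.4},\qquad\big|\{s\in[t/4,t]\colon|B(Z_s)|\ge(t/2)^{2.1}\}\big|\ge t/8.
\end{equation}

Let $t=2^{-n}$ be small and $R:=t^{0.99}$. Outside an event of probability $ct^{0.01}$ we have $|Z_s|\le R$ and $|U_s|\le t^{3.45}$ for all $s\le t$. The function $B_R:=(\Psi\phi(\cdot/R))'$ equals $B$ on $[-R,R]$. It is bounded by $cR^2$ and has a primitive bounded by $cR^4$. So the Cauchy semigroup satisfies $\|Q_uB_R\|_\infty\le c(R^2\wedge R^4/u)$, and
$$\int_0^t\|Q_uB_R\|_\infty\,du\le cR^4\log(1/t).$$
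For $I_s:=\int_0^sB_R(Z_u)du$ and the natural filtration $(\mathcal F_s)$ of $Z$, the Markov property gives
$$\mathbb EI_t^2\le ctR^6\log(1/t),\qquad|\mathbb E(I_t\mid\mathcal F_s)-I_s|\le cR^4\log(1/t),\quad s\le t.$$
By Doob's inequality, $\mathbb P(\sup_{s\le t}|I_s|>t^{3.45})\le ct^{0.04}\log(1/t)$.

Next let $G:=\{|y|\le R\colon|B(y)|<t^{2.1}\}$. If $y\in G$ and $|y|\ge t^{1.03}$, then $|\cos(1/y)|\le t^{0.04}+4R$. Hence $|G|\le ct^{1.03}$. The density of $Z_s$ is at most $c/t$ for $s\in[t/2,t]$. So $Z$ spends more than time $t/4$ of this interval in $G$ with probability at most $ct^{0.03}$. The Borel--Cantelli lemma, and comparison of a general $t$ with the adjacent dyadic numbers, give \eqref{eq:as}.

Choose a small $t_1>0$ such that, with probability at least $0.9$, \eqref{eq:as} holds for all $t\le t_1$. Let $x_1>0$. On this event $Y_t>t^{3.3}$ for all $t\le t_1$. Indeed, at a first time $t\in(0,t_1]$ with $Y_t\le t^{3.3}$, \eqref{eq:Y} and \eqref{eq:as} would give
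$$Y_t\ge c\,t^{1+0.033+2.121}-t^{3.4}>t^{3.3}.$$
In the same way $Y_t<-t^{3.3}$ if $x_1<0$. Note that $t_1$ does not depend on $x_1$.

Finally, define $\tau(t)$ by $\int_0^{\tau(t)}w(Y_s,Z_s)ds=t$, so that $2t/3\le\tau(t)\le2t$. By optional sampling, $X_t:=(Y,Z)_{\tau(t)}$ solves the martingale problem for $\pL$. We obtain \eqref{eq:crit} with $x_n^\pm=(\pm1/n,0)$, $I=[t_1/4,t_1/2]$, and $g(x)$ equal to $x_1(t_1/6)^{-3.3}$ truncated to $[-1,1]$. \qed

\end{document}
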